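\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Tr}{Tr}

\title{On the Period and Linear Complexity\\ of Self-Shrinking Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the conjecture of Meier and Staffelbach
that the self-shrinking generator built on a maximal length shift register
of length $n\ge 4$ has least period $2^{n-1}$. We then find an explicit
necessary and sufficient condition for equality in Blackburn's upper bound
$2^{n-1}-(n-2)$ on its linear complexity. For every register, equality
holds for exactly half of the generalized self-shrinking sequences of Hu
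and Xiao. We also use exponential sums to show that almost all of these
sequences are far, in the Hamming metric, from every sequence whose period
divides $2^{n-2}$.
\end{abstract}

\section{Introduction}

For an integer $n\ge 3$ we put
$$
q=2^n,\qquad N=2^n-1,\qquad M=2^{n-1},
$$
and we write $\Tr$ for the trace from $\F_q$ to $\F_2$ (see~\cite{LN} for
the basic facts on finite fields and linear recurrences). Let
$f\in\F_2[X]$ be a primitive polynomial of degree $n$ with a root
$\vartheta\in\F_q$. The {\it $m$-sequences\/} with characteristic
polynomial $f$ are given by
\begin{equation}\label{eq:mseq}
a_i=\Tr(\eta\vartheta^i),\qquad i\in\Z,
\end{equation}
where $\eta\in\F_q^*$. They have period $N$, with $M$ ones in each period.

In 1994, W.~Meier and O.~Staffelbach~\cite{MS} introduced the
{\it self-shrinking generator\/}, a one-register version of the shrinking
generator of~\cite{CKM}. It reads the pairs $(a_{2i},a_{2i+1})$ in turn,
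outputs $a_{2i+1}$ if $a_{2i}=1$, and outputs nothing otherwise. The
resulting {\it self-shrunken sequence\/} $z=(z_m)$ is one of the standard
keystreams, see~\cite[Chapter~6]{MOV}. Clearly $M$ is a period of $z$.

Let $T(z)$ be the least period of $z$, and let $L(z)$ be its
{\it linear complexity\/}, that is, the degree of its minimal polynomial
over $\F_2$. This polynomial divides $X^M+1=(X+1)^M$, so $T(z)=M$ if and
only if $L(z)>M/2$. It is shown in~\cite{MS} that
$$
T(z)\ge 2^{\lfloor n/2\rfloor},\qquad L(z)>2^{\lfloor n/2\rfloor-1}.
$$
The computations of~\cite{MS} led to two conjectures, namely that
\begin{equation}\label{eq:conjT}
T(z)=2^{n-1}\qquad\text{for } n\ge 4
\end{equation}
and that
\begin{equation}\label{eq:conjL}
L(z)\le 2^{n-1}-(n-2).
\end{equation}
The bound~\eqref{eq:conjL} has been proved by
S.~R.~Blackburn~\cite{Bl}. It is attained for some small registers and not
for others. As far as we know, it has not been determined when equality
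holds, or whether it ever holds for large $n$.

Y.~Hu and G.~Xiao~\cite{HX} have placed $z$ in a family of $2^n$ sequences.
Let $\alpha$ be a root of $f$, and let $(x_m)$ be the subsequence of
$(\alpha^i)$ formed by the elements of trace $1$. The
{\it generalized self-shrinking sequences\/} are
\begin{equation}\label{eq:gss}
z^{\gamma}_m=\Tr(\gamma x_m),\qquad \gamma\in\F_q .
\end{equation}
Up to a shift, the self-shrunken sequence of~\eqref{eq:mseq} is the case
$\alpha=\vartheta^2$, $\gamma=\vartheta$. By~\cite{HX}, for $n\ge4$ at most
a quarter of the sequences~\eqref{eq:gss} have least period less than $M$
(see also~\cite{FS1}), and it is conjectured there that the least period is
always $1$, $2$ or $M$. A method of computing $L(z^\gamma)$ for a given
sequence is developed in~\cite{FSC}.

A proof of the conjecture of Hu and Xiao, which would
imply~\eqref{eq:conjT}, is announced in the preprint~\cite{FS2} of
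A.~F\'uster-Sabater. We have not verified that argument, we know of no
refereed version of it, and we do not use it. Even if it is accepted, it
gives only $L(z^\gamma)>2^{n-2}$ for the sequences of full period, and it
implies neither the general Theorem~\ref{thm:general} nor the results of
Sections~\ref{sec:LC} and~\ref{sec:auto}.

Here we start with a self-contained proof of~\eqref{eq:conjT}. If $M/2$ is
a period of $z$, then reading $(a_i)$ from an even and from an odd position
gives the same output. We show that the two readings must overtake each
other somewhere, and that the shift-and-add property carries each meeting
point to another one. This turns out to be so restrictive that only
$f=X^3+X+1$ survives.

We then settle the question of equality in~\eqref{eq:conjL}, for the whole
family~\eqref{eq:gss}. Writing $f^*(X)=X^nf(1/X)$, we show that
\begin{equation}\label{eq:crit}
L(z^\gamma)=2^{n-1}-(n-2)\quad\Longleftrightarrow\quad
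\Tr\left(\frac{\gamma f^*(\alpha)}{\alpha f'(\alpha)}\right)=1 .
\end{equation}
So for every $f$, exactly half of the family has linear complexity
$2^{n-1}-(n-2)$, about twice what any result on periods can guarantee. The
criterion also applies to registers of cryptographic size. For example, the
self-shrinking generator with $f=X^{123}+X^2+1$ has linear complexity
exactly $2^{122}-121$.

Finally, we estimate the autocorrelation of~\eqref{eq:gss} on average over
$\gamma$ by means of incomplete exponential sums (such sums have been
applied to the two-register shrinking generator in~\cite{Shp}). It follows
that all but $O(n2^{n/2})$ members of the family have least period $M$, and
that they keep it after any change of up to a fifth of the terms in a
period.

Throughout the paper, the implied constants in the symbols $O$ and $\ll$
are absolute.

\section{The period of the self-shrinking generator}\label{sec:period}

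\subsection{Preliminaries}

We use very little about $m$-sequences. In this section, $N$ is any odd
positive integer and $(a_i)_{i\in\Z}$ is a sequence of integers $0$ and $1$
of period $N$, not identically zero, such that for some integer $j$
\begin{equation}\label{eq:sa}
a_{i+j}\equiv a_i+a_{i+1}\pmod 2,\qquad i\in\Z .
\end{equation}
For the sequence~\eqref{eq:mseq} we can define $j$ by
$\vartheta^j=1+\vartheta$.

Let $w$ be the number of ones among $a_0,\ldots,a_{N-1}$.
Summing~\eqref{eq:sa} over a period shows that $w$ is even. Since $N$ is
odd, the self-shrunken sequence $z$ has period $w$.

Define $P:\Z\to\Z$ by
$$
P(0)=0,\qquad P(N)=w/2,\qquad P(i+2)=P(i)+a_i .
$$
Then $P(i+2N)=P(i)+w$. The difference $P(i+N)-P(i)$ has period $2$ and
equals $w/2$ for $i=0$ and $i=N$. Hence
\begin{equation}\label{eq:Pshift}
P(i+N)=P(i)+w/2,\qquad i\in\Z .
\end{equation}
We index $z$ so that $z_{P(i)}=a_{i+1}$ for all even $i$ with $a_i=1$. We
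also put
$$
d(i)=P(i+1)-P(i).
$$
This function has period $N$ and satisfies
\begin{equation}\label{eq:d}
d(i)+d(i+1)=a_i .
\end{equation}
Blocks of consecutive terms are written as words, with exponents denoting
repetition.

\subsection{Two readings of one sequence}

In this and the next subsection we assume that {\it $w/2$ is a period
of $z$}.

\begin{lemma}\label{lem:two}
For every integer $i$ the following statements hold.
\begin{itemize}
\item[(i)] If $a_i=1$, then $z_{P(i)}=a_{i+1}$.
\item[(ii)] If $z_m=0$ for all $m$ with
$$
\min\{P(i),P(i+1)\}\le m<\max\{P(i),P(i+1)\},
$$
then $d(i+j)=a_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For even $i$, part~(i) is the definition of $z$. For odd $i$, the number
$i+N$ is even, and~\eqref{eq:Pshift} gives
$z_{P(i)}=z_{P(i+N)}=a_{i+N+1}=a_{i+1}$.

Define $Q:\Z\to\Z$ by $Q(0)=0$ and $Q(m+1)=Q(m)+z_m$. By~(i),
$$
Q(P(i+2))-Q(P(i))=a_ia_{i+1}
$$
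for all $i$. Over the integers, \eqref{eq:sa} reads
$a_{i+j}=a_i+a_{i+1}-2a_ia_{i+1}$. Therefore
$$
E(i)=P(i+j)-P(i)-P(i+1)+2Q(P(i))
$$
has period $2$. By~\eqref{eq:Pshift} and our assumption on $z$, the
difference $E(i+N)-E(i)$ does not depend on $i$. It vanishes because
$E(i+2N)=E(i)$. So $E$ has the coprime periods $2$ and $N$, and is
constant. Using~\eqref{eq:d}, we write $E(i+1)=E(i)$ as
$$
d(i+j)=a_i-2\bigl(Q(P(i+1))-Q(P(i))\bigr),
$$
and~(ii) follows.
\end{proof}

\subsection{Meeting points}

We call an integer $i$ a {\it node\/} if $d(i)=d(i+1)=0$, that is, if
$P(i)=P(i+1)=P(i+2)$. By~\eqref{eq:d}, $i$ is a node if and only if $a_i=0$
and at least one of $d(i)$, $d(i+1)$ vanishes.

\begin{lemma}\label{lem:exists}
There is at least one node.
\end{lemma}

\begin{proof}
The function $D(i)=(-1)^id(i)$ satisfies
$$
D(i+N)=-D(i),\qquad D(i+1)-D(i)=(-1)^{i+1}a_i .
$$
It is thus periodic and takes values of both signs. Choose $u<v$ with
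$D(u)>0>D(v)$ and $v-u$ minimal. Then $D$ vanishes strictly between $u$ and
$v$, and $v\ge u+2$. As $D$ decreases from $u$ to $u+1$ and from $v-1$ to
$v$, both $u$ and $v-1$ are even. Hence $v\ge u+3$, and $u+1$ is a node.
\end{proof}

\begin{lemma}\label{lem:odd}
If $i$ is a node and $a_{i+1}=1$, then the run of ones starting at $i+1$
has odd length.
\end{lemma}

\begin{proof}
Suppose that $d(k)=0$ and $a_k=a_{k+1}=1$. Then $d(k+2)=0$
by~\eqref{eq:d}, and Lemma~\ref{lem:two}(i) gives
$$
a_{k+2}=z_{P(k+1)}=z_{P(k)}=a_{k+1}=1 .
$$
Applying this for $k=i+1,i+3,\ldots$, we see that the run cannot stop after
an even number of terms.
\end{proof}

\begin{lemma}\label{lem:node}
For every node $i$ there is an integer $l=l(i)\ge1$ such that the block
$1100(10)^l$ ends at position $i$. Moreover,
$$
\sigma(i)=i-2l-1+j
$$
is also a node, and it is followed by a run of at least three ones.
\end{lemma}

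\begin{proof}
Let $l\ge0$ be the largest integer such that $(10)^l$ ends at position $i$.
It exists because $N$ is odd. Put $h=i-2l-1$ and $m=P(i)=P(i+1)$, so that
$\sigma(i)=h+j$.

The ones of this block are at the positions $i+1-2t$, $1\le t\le l$. Each
of them is followed by a zero, and $P(i+1-2t)=m-t$. By
Lemma~\ref{lem:two}(i),
\begin{equation}\label{eq:zeros}
z_{m-l}=\cdots=z_{m-1}=0
\end{equation}
(an empty statement if $l=0$). We claim that $a_{h+1}=0$. For $l=0$ this is
the equality $a_i=0$. For $l\ge1$ we have $P(h+3)=m$, so $a_{h+1}=1$ would
give $P(h+1)=m-1$ and $z_{m-1}=a_{h+2}=1$, contrary to~\eqref{eq:zeros}.
The maximality of $l$ now shows that $a_h=0$ too. Consequently
$$
P(h)=P(h+2)=m-l,\qquad P(h+1)=m .
$$
By~\eqref{eq:zeros}, Lemma~\ref{lem:two}(ii) applies to $h$ and to $h+1$.
It gives $d(h+j)=d(h+j+1)=0$, so $\sigma(i)$ is a node.

Let $h'$ be the least integer greater than $h$ with $a_{h'}=a_{h'+1}$. The
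terms $a_{h+1},\ldots,a_i$ alternate, so $h'\ge i$. By~\eqref{eq:sa}, the
node $\sigma(i)$ is followed by exactly $h'-h-1\ge 2l$ ones. If $l\ge1$,
this number is odd by Lemma~\ref{lem:odd}. It is then at least $2l+1\ge3$,
so $h'>i$ and $a_{i+1}=1$.

In particular, a node which is preceded by a one is also followed by a one.
On the other hand, if a node $i$ is preceded by a zero, then $i-1$ is a
node. Moving left to the start of this run of zeros, we would reach a node
preceded by a one and followed by a zero. This is impossible, so $l\ge1$
for every node.

We have shown that $00(10)^l$, with $l\ge1$, ends at every node. So $010$
ends at every node, and in particular at $h+j$. By~\eqref{eq:sa}, this
means that $a_{h-1}\ne a_h$ and $a_{h-2}=a_{h-1}$. Thus
$a_{h-2}=a_{h-1}=1$.
\end{proof}

\subsection{The least period}

\begin{theorem}\label{thm:general}
Let $(a_i)$ be a nonzero binary sequence of odd period $N$ which
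satisfies~\eqref{eq:sa} and has $w$ ones among $a_0,\ldots,a_{N-1}$. If its
self-shrunken sequence has period $w/2$, then
$$
a_{i+3}\equiv a_{i+1}+a_i\pmod 2,\qquad i\in\Z .
$$
\end{theorem}

\begin{proof}
Take a node $i_0$, which exists by Lemma~\ref{lem:exists}, and put
$i_{k+1}=\sigma(i_k)$ and $l_k=l(i_k)$. For $k\ge1$, let $r_k$ be the
length of the run of ones following $i_k$. By Lemmas~\ref{lem:odd}
and~\ref{lem:node}, $r_k$ is odd and $r_k\ge3$.

Fix $k\ge1$ and write $l=l_k$, $r=r_k$, $i=i_{k+1}$ and $m=P(i)=P(i+1)$.
The block $00(10)^l1^r0$ starts at position $i_k-2l-1$.
By~\eqref{eq:sa}, the block
\begin{equation}\label{eq:block}
0\,1^{2l+1}\,0^{r-1}\,1
\end{equation}
starts at position $i$. In particular,
\begin{equation}\label{eq:rl}
r_{k+1}=2l_k+1 .
\end{equation}

The run $1^{2l+1}$ ends at $i+2l+1$ and $P(i+2l+1)=m+l$, so $z_{m+l}=0$ by
Lemma~\ref{lem:two}(i). The last term of~\eqref{eq:block} is at position
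$e=i+2l+1+r$, which has the same parity as $i$. Counting the ones of each
parity in~\eqref{eq:block}, we obtain
$$
P(e)=m+l,\qquad P(e+1)=P(e+2)=m+l+1 .
$$
Therefore $a_{e+1}=z_{m+l}=0$ and $d(e+1)=0$, so $e+1$ is a node. The block
$1\,0^{r-1}\,10$ ends at this node. As $r-1\ge2$, we have $l(e+1)=1$, and
Lemma~\ref{lem:node} shows that $110010$ ends there. Hence $r=3$.

Thus $r_k=3$ for all $k\ge1$. By~\eqref{eq:rl} we also have $l_k=1$, and so
$i_{k+1}=i_k+j-3$, for all $k\ge1$. Put
$$
u_k(t)=a_{i_1+k(j-3)+t},\qquad k,t\in\Z .
$$
We have $u_k(0)u_k(1)u_k(2)=011$ as a word for all $k\ge0$, and by
periodicity for all $k\in\Z$. Furthermore, \eqref{eq:sa} gives
$$
u_{k+1}(t+3)\equiv u_k(t)+u_k(t+1)\pmod 2 .
$$
By induction on $t$, the value $u_k(t)$ does not depend on $k$ for any
$t\ge0$. The last congruence is therefore the required recurrence for
$i\ge i_1$, and periodicity extends it to all $i$.
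\end{proof}

For an $m$-sequence we have $w=M$, and every proper divisor of $M$ divides
$M/2$. The recurrence of Theorem~\ref{thm:general} forces $f$ to divide
$X^3+X+1$. This proves~\eqref{eq:conjT}.

\begin{corollary}\label{cor:period}
For every primitive polynomial $f\ne X^3+X+1$ of degree $n\ge3$, the
self-shrunken sequence of~\eqref{eq:mseq} satisfies
$$
T(z)=2^{n-1},\qquad L(z)>2^{n-2}.
$$
\end{corollary}

The exception is genuine, since the $m$-sequence with period $0010111$
yields $0101\ldots$, as already observed in~\cite{MS}.

\section{Linear complexity}\label{sec:LC}

\subsection{Preliminaries}

We return to $N=2^n-1$ and to the sequences~\eqref{eq:gss}. For $i\ge0$,
let $R(i)$ be the number of integers $0\le t<i$ with $\Tr(\alpha^t)=1$. We
index $(x_m)$ so that $x_{R(i)}=\alpha^i$ whenever $\Tr(\alpha^i)=1$.

For $0\le k<M$, the parity of $\binom mk$ depends only on $m$ modulo $M$.
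Since $R(i+N)=R(i)+M$, we can define $\omega_k:\F_q^*\to\F_2$ by
$$
\omega_k(\alpha^i)=\binom{R(i)}{k}\bmod 2 .
$$
Then $\omega_0=1$, and Pascal's rule gives
\begin{equation}\label{eq:pascal}
\omega_k(\alpha x)=\omega_k(x)+\Tr(x)\,\omega_{k-1}(x),\qquad k\ge1 .
\end{equation}

Let $Z(X)=\sum_{m=0}^{M-1}z_m^\gamma X^m$. The minimal polynomial of
$z^\gamma$ has the same degree as $(X^M+1)/\gcd(Z(X),X^M+1)$,
see~\cite[Chapter~8]{LN}. The coefficient of $X^k$ in $Z(X+1)$ is
\begin{equation}\label{eq:ck}
c_k=\sum_{m=0}^{M-1}z_m^\gamma\binom mk
=\sum_{x\in\F_q^*}\Tr(\gamma x)\Tr(x)\,\omega_k(x).
\end{equation}
Hence, unless $z^\gamma$ is identically zero,
\begin{equation}\label{eq:Lck}
L(z^\gamma)=M-\min\{k\ :\ c_k\ne0\}.
\end{equation}

\subsection{Background on functions on finite fields}

Let $\cI=\{0,\ldots,n-1\}$. For $I\subseteq\cI$ we put
$$
x^I=\prod_{i\in I}x^{2^i}.
$$
Every function $\F_q\to\F_q$ is a unique linear combination of the
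functions $x^I$. Its {\it degree\/} is the largest $\#I$ which occurs. We
need two standard facts.

First, $x^Ix^J=x^{I\cup J}$ if $I$ and $J$ are disjoint. Otherwise,
carrying cyclically by means of $x^q=x$, we get $x^Ix^J=x^K$ with
$0<\#K<\#I+\#J$.

Second, the sum of $x^I$ over $x\in\F_q$ is $1$ if $I=\cI$, and $0$
otherwise. So the sum of all values of a function is its coefficient of
$x^{\cI}$.

\subsection{A product formula}

Write $\alpha_i=\alpha^{2^i}$, $i\in\cI$, for the roots of $f$. As $\alpha$
is primitive, $\alpha^I\ne1$ for every nonempty proper subset
$I\subset\cI$, while $\alpha^{\cI}=1$. Since $n\ge3$, the elements
$$
W_I=\prod_{i\in I}\frac1{1+\alpha_i}
\prod_{\substack{i,l\in I\\ i<l}}\frac{\alpha_i+\alpha_l}{1+\alpha_i\alpha_l},
\qquad I\subseteq\cI,
$$
are well defined and nonzero. Products of this shape are familiar from the
Schur--Littlewood formula for the sum of all Schur functions,
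see~\cite[Section~I.5]{Mac}. We verify directly what we need.

\begin{lemma}\label{lem:W}
For every nonempty $I\subseteq\cI$ we have
\begin{equation}\label{eq:Wrec}
\sum_{i\in I}W_{I\setminus\{i\}}=(1+\alpha^I)W_I .
\end{equation}
Moreover, for every $i\in\cI$,
\begin{equation}\label{eq:Wtop}
W_{\cI\setminus\{i\}}=\frac{f^*(\alpha_i)}{(1+\alpha_i)f'(\alpha_i)} .
\end{equation}
\end{lemma}

\begin{proof}
Consider the rational function
$$
H_I(X)=\frac1{1+X}\prod_{l\in I}\frac{1+\alpha_lX}{X+\alpha_l}.
$$
Its poles are simple. The residue at $X=1$ is $1$. Since
$1+\alpha_i^2=(1+\alpha_i)^2$, the residue at $X=\alpha_i$, $i\in I$, is
$$
(1+\alpha_i)\prod_{l\in I\setminus\{i\}}
\frac{1+\alpha_i\alpha_l}{\alpha_i+\alpha_l}
=\frac{W_{I\setminus\{i\}}}{W_I}.
$$
The sum of these residues is the coefficient of $X^{-1}$ in the expansion
of $H_I$ at infinity, which is $\alpha^I$. This proves~\eqref{eq:Wrec}.

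Squaring permutes the $\alpha_i$, so it fixes the nonzero element
$W_{\cI}$. Thus $W_{\cI}=1$. As $H_{\cI}(X)=f^*(X)/((1+X)f(X))$, its
residue at $\alpha_i$ gives~\eqref{eq:Wtop}.
\end{proof}

\begin{lemma}\label{lem:omega}
For $0\le k\le n-2$, the function $\omega_k$ extends to a function on
$\F_q$ of degree at most $k$, in which $x^I$ has coefficient $W_I$ whenever
$\#I=k$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Suppose that $k\ge1$ and that the statement holds
for $k-1$. Then
$$
\Tr(x)\,\omega_{k-1}(x)=\sum_{1\le\#I\le k}v_Ix^I
$$
for some $v_I\in\F_q$. Terms with $\#I=k$ arise only from products over
disjoint sets, so for such $I$ we have
$$
v_I=\sum_{i\in I}W_{I\setminus\{i\}}=(1+\alpha^I)W_I
$$
by~\eqref{eq:Wrec}. The function
$$
\Omega(x)=\sum_{1\le\#I\le k}\frac{v_I}{1+\alpha^I}\,x^I
$$
satisfies $\Omega(\alpha x)=\Omega(x)+\Tr(x)\omega_{k-1}(x)$.
By~\eqref{eq:pascal}, the difference $\omega_k-\Omega$ on $\F_q^*$ is
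invariant under multiplication by the primitive element $\alpha$. It is
therefore constant, and the statement holds for $k$.
\end{proof}

\subsection{Sequences of maximal linear complexity}

\begin{theorem}\label{thm:LC}
Let $f$ be a primitive polynomial of degree $n\ge3$ with a root $\alpha$.
For every $\gamma\in\F_q$ we have $L(z^\gamma)\le2^{n-1}-(n-2)$, and
equality holds if and only if
$$
\Tr\left(\frac{\gamma f^*(\alpha)}{\alpha f'(\alpha)}\right)=1 .
$$
In particular, equality holds for exactly $2^{n-1}$ of the $2^n$ values
of~$\gamma$.
\end{theorem}

\begin{proof}
Extend $\omega_k$ as in Lemma~\ref{lem:omega}. Since $\Tr(0)=0$, the last
sum in~\eqref{eq:ck} may be taken over $\F_q$. Thus $c_k$ is the
coefficient of $x^{\cI}$ in $\Tr(\gamma x)\Tr(x)\omega_k(x)$, a function of
degree at most $k+2$. Hence $c_k=0$ for $k<n-2$, which by~\eqref{eq:Lck}
recovers Blackburn's bound~\cite{Bl}.

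For $k=n-2$, only products over disjoint sets contribute to $x^{\cI}$. So
$$
c_{n-2}=\sum_{i\in\cI}\gamma^{2^i}
\sum_{l\in\cI\setminus\{i\}}W_{\cI\setminus\{i,l\}} .
$$
We apply~\eqref{eq:Wrec} with $I=\cI\setminus\{i\}$, for which
$\alpha^I=\alpha_i^{-1}$, and then~\eqref{eq:Wtop}. This gives
$$
c_{n-2}=\sum_{i\in\cI}\gamma^{2^i}(1+\alpha_i^{-1})
\frac{f^*(\alpha_i)}{(1+\alpha_i)f'(\alpha_i)}
=\Tr\left(\frac{\gamma f^*(\alpha)}{\alpha f'(\alpha)}\right).
$$
The criterion follows from~\eqref{eq:Lck}. Finally, $f^*(\alpha)\ne0$
by~\eqref{eq:Wtop}, so $c_{n-2}$ is a nonzero $\F_2$-linear function
of~$\gamma$.
\end{proof}

Taking $\alpha=\vartheta^2$ and $\gamma=\vartheta$, we obtain the criterion
for the original generator.

\begin{corollary}\label{cor:LC}
The self-shrunken sequence of~\eqref{eq:mseq} has linear complexity
$2^{n-1}-(n-2)$ if and only if
\begin{equation}\label{eq:critSSG}
\Tr\left(\frac{f^*(\vartheta)^2}{\vartheta f'(\vartheta)^2}\right)=1 .
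\end{equation}
This is the case whenever $n\ge5$ is odd and $f=X^n+X^2+1$ is primitive.
\end{corollary}

\begin{proof}
Only the last statement needs a proof. Here
$f'(\vartheta)=\vartheta^{n-1}$ and
$f^*(\vartheta)=\vartheta^{n-2}+\vartheta^2$, so the trace
in~\eqref{eq:critSSG} is $\Tr(\vartheta^{-3})+\Tr(\vartheta^{-(2n-5)})$.
In $\F_2[[X]]$ we have
$$
\sum_{m\ge1}\Tr(\vartheta^{-m})X^m=\frac{Xf'(X)}{f(X)}
\equiv\frac{X^n}{1+X^2}\pmod{X^{2n}} .
$$
As $3<n\le 2n-5$ and $n$ is odd, the two traces are $0$ and $1$,
respectively.
\end{proof}

The trinomial $X^n+X^2+1$ is primitive, for instance, for
$n=5,11,21,29,35,93,123$, see~\cite{ZB}.

\section{Autocorrelation}\label{sec:auto}

\subsection{Background on exponential sums}

We use the following classical bound, which is a special case
of~\cite[Theorem~8.81]{LN}.

\begin{lemma}\label{lem:exp}
For any primitive element $\alpha\in\F_q$ and any integers $u$ and
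$1\le H\le N$, we have
$$
\sum_{i=u}^{u+H-1}(-1)^{\Tr(\alpha^i)}\ll n2^{n/2}.
$$
\end{lemma}

\subsection{Autocorrelation on average}

The periodic autocorrelation of $z^\gamma$ at a shift $\tau$ is
$$
C_\gamma(\tau)=\sum_{m=0}^{M-1}(-1)^{z^\gamma_m+z^\gamma_{m+\tau}} .
$$

\begin{theorem}\label{thm:auto}
For every primitive $\alpha\in\F_q$ and every integer $0<\tau<M$, we have
$$
\frac1q\sum_{\gamma\in\F_q}C_\gamma(\tau)^2\ll n2^{3n/2}.
$$
\end{theorem}

\begin{proof}
Put $y_m=x_m+x_{m+\tau}$. By the orthogonality of additive characters, the
left hand side is the number of pairs $0\le m,m'<M$ with $y_m=y_{m'}$.

Write $x_m=\alpha^u$ and $x_{m+\tau}=\alpha^{u+H_m}$ with $0<H_m<N$.
Exactly $\tau$ of the elements $\alpha^u,\ldots,\alpha^{u+H_m-1}$ have
trace $1$. Lemma~\ref{lem:exp} therefore gives
$$
H_m=2\tau+O(n2^{n/2}),
$$
so $H_m$ takes $O(n2^{n/2})$ values as $m$ varies. Since
$y_m=x_m(1+\alpha^{H_m})$ and $\alpha^{H_m}\ne1$, the pair $(y_m,H_m)$
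determines $x_m$, and hence $m$. Thus for each $m$ there are $O(n2^{n/2})$
values of $m'$ with $y_{m'}=y_m$.
\end{proof}

\begin{corollary}\label{cor:robust}
Let $0<\varepsilon<1/4$. For all but $O(\varepsilon^{-2}n2^{n/2})$ elements
$\gamma\in\F_q$, the sequence $z^\gamma$ differs from every binary sequence
of period $M/2$ in at least $(1/4-\varepsilon)M$ of the positions
$0,\ldots,M-1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:auto}, we have $|C_\gamma(M/2)|\le4\varepsilon M$
outside an exceptional set of the stated size. There are exactly
$(M-C_\gamma(M/2))/4$ integers $0\le m<M/2$ with
$z^\gamma_m\ne z^\gamma_{m+M/2}$. For each of them, a sequence of period
$M/2$ differs from $z^\gamma$ at $m$ or at $m+M/2$.
\end{proof}

In other words, for these $\gamma$ the $k$-error linear complexity of
$z^\gamma$, in the sense of~\cite{SM}, exceeds $2^{n-2}$ for all
$k<(1/4-\varepsilon)M$.

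\section{Further remarks and open questions}

The argument of Section~\ref{sec:period} depends on the output bit being
adjacent to the selecting bit. For this reason it does not give the
conjecture of Hu and Xiao for every $\gamma$. For the whole family, we
obtain the full period only in the cases covered by Theorem~\ref{thm:LC}
and Corollary~\ref{cor:robust}.

When~\eqref{eq:critSSG} fails, we know only that
$2^{n-2}<L(z)<2^{n-1}-(n-2)$ for $n\ge4$. The data in~\cite{MS} suggest
that $L(z)=(1+o(1))2^{n-1}$ for all registers. A proof would require
information about the sums~\eqref{eq:ck} with $k>n-2$, where the terms of
lower degree in $\omega_k$ start to contribute.

It is also natural to expect that~\eqref{eq:critSSG} holds for about half
of all primitive polynomials of degree $n$. We are not able to prove this,
because $f$ itself varies with $\vartheta$ and the standard bounds of
character sums over primitive elements do not apply.

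\end{document}
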